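\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,mathrsfs}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Ql}{\bar{\mathbb{Q}}_\ell}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\Isog}{\mathrm{Isog}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\der}{\mathrm{der}}
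\newcommand{\dR}{\mathrm{dR}}
\newcommand{\fp}{\mathfrak{p}}

\begin{document}

\title[Semisimplicity without partial Frobenii]{Semisimplicity of the cohomology of Shimura varieties without partial Frobenii}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of S.~Y.~Lee: the $\pi$-part of the intersection cohomology of an abelian type Shimura variety is a semisimple Galois module, provided the Galois representations attached to $\pi$ are strongly irreducible and have distinct Hodge--Tate weights. No partial Frobenii are constructed. Instead, Frobenius is semisimple because it lies in a reduced fiber of the Satake homomorphism. The geometric input, density of the ordinary locus in Hecke correspondences at split primes, is proved directly by counting Kodaira--Spencer forms.
\end{abstract}

\maketitle

\section{Introduction}

Let $(G,X)$ be a Shimura datum with reflex field $E$ and Hodge cocharacter $\mu$. Fix a prime $\ell$ and an isomorphism $\Ql\simeq\CC$. An algebraic representation $\xi$ of $G_\CC$, trivial on $Z_G(\Q)\cap K$ for small compact open $K\subset G(\A_f)$, defines an $\ell$-adic local system $\cL_\xi$ on $\Sh_K(G,X)$. Write $IH^i_K(G,\xi)$ for the intersection cohomology of the Baily--Borel compactification over $\bar\Q$ with these coefficients. In the compact case this is the usual \'etale cohomology. For an automorphic representation $\pi$ of $G(\A)$, the multiplicity space
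\[
V^i(\pi^\infty)=\Hom_{G(\A_f)}\bigl(\pi^\infty,\varinjlim_K IH^i_K(G,\xi)\bigr)
\]
is a finite-dimensional representation of $\Gamma_E=\mathrm{Gal}(\bar\Q/E)$.

Suppose that $G=\mathrm{Res}_{F/\Q}H$ with $F$ totally real. Then $\mu=(\mu_v)_{v\mid\infty}$, and we let $(r_v,V_v)$ be the irreducible representation of $\widehat H$ with extreme weight $-\mu_v$. A continuous $L$-homomorphism $\phi_\pi:\Gamma_F\to{}^LH(\Ql)$ is \emph{associated to $\pi$} if, at almost all places, it is unramified and the semisimple part of Frobenius is the Satake parameter of $\pi$. The representation $\rho_v=r_v\circ\phi_\pi$ is defined at least on an open subgroup of $\Gamma_F$. It is \emph{strongly irreducible} if it remains irreducible on every open subgroup.

Our aim is a simpler proof of the following result.

\begin{theorem}[{Lee \cite[Theorem 1.0.1]{Lee22}}]\label{thm:main}
Let $(G,X)$ be of abelian type, with $G=\mathrm{Res}_{F/\Q}H$, and let $\phi_\pi$ be associated to $\pi$. Assume for every $v\mid\infty$ that
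\begin{enumerate}
\item $\rho_v$ is strongly irreducible;
\item $\rho_v$ has distinct Hodge--Tate weights at the primes above $\ell$.
\end{enumerate}
Then $V^i(\pi^\infty)$ is a semisimple $\Gamma_E$-module for every $i$.
\end{theorem}

Quaternionic Shimura varieties were treated by Nekov\'a\v r \cite{Nek18}, and unitary ones by Fayad and Nekov\'a\v r \cite{FN19}. These works and \cite{Lee22} factor Frobenius into partial Frobenii, each satisfying an Eichler--Shimura relation. The relation for the full Frobenius does not suffice, since the Hecke polynomial can have repeated roots at every split prime, for instance when $\pi$ is a base change. Lee's construction of the factors uses canonical integral models and Rapoport--Zink uniformization in abelian type, the results of \cite{Lee20}, and the ordinary Hecke orbit theorem. A second construction, by Igusa stacks and the work of Fargues--Scholze, is given in \cite{DHKZ}; for intersection cohomology in that framework see \cite{CHZ}. For Hilbert modular varieties there is also an approach through completed cohomology \cite{JP}.

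The proof below uses less than hypothesis (2); see Remark \ref{rem:regular}. In particular it gives the following, which removes the regularity assumption from the symplectic and orthogonal examples of \cite{Lee22}.

\begin{theorem}\label{thm:app}
The conclusion of Theorem \ref{thm:main} also holds if (1) and (2) are replaced by the assumption that the Zariski closure of the image of $\phi_\pi$ contains $\widehat H^{\der}$.
\end{theorem}

We fix some conventions in order to state the geometric result behind both theorems. Semisimplicity may be checked on an open subgroup. So from now on $E\subset\CC$ is a number field which contains the reflex field and splits $G$, and we enlarge it freely. \emph{Almost all $\fp$} means all but finitely many of the primes $\fp\mid p$ of $E$ with $E_\fp=\Q_p$. By Chebotarev's theorem, their geometric Frobenius elements $\Frob_\fp$ are dense in any quotient of $\Gamma_E$ that is unramified almost everywhere.

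Let $T\subset G_E$ be a split maximal torus with Weyl group $\cW$, and let $\upsilon\in X_*(T)=X^*(\widehat T)$ be conjugate to $-\mu$. Let $M$ be the centralizer of $\upsilon$, so that its Weyl group $\cW_M$ is the stabilizer of $\upsilon$. Put $d=\dim_\CC X$. For almost all $\fp$, the Satake isomorphism identifies the spherical Hecke algebra of $G(\Q_p)=G(E_\fp)$ with $\Ql[\widehat T]^{\cW}$.

\begin{theorem}\label{thm:ES}
Let $(G,X)$ be of Hodge type and $K$ sufficiently small. For almost all $\fp$, the Hecke action of $\Ql[\widehat T]^{\cW}$ on $H^i_c(\Sh_K(G,X)_{\bar\Q},\cL_\xi)$ extends to an action of $\Ql[\widehat T]^{\cW_M}$ in which $p^{d/2}\upsilon$ acts as $\Frob_\fp$.
\end{theorem}

This form of the congruence relation goes back to Faltings--Chai \cite[VII]{FC90} and Wedhorn \cite{Wed00}; for Hodge type see \cite{Bul02,Hong,Lee20}. We prove it in full in Section 2, following these authors over the ordinary locus. The hard point is that no component of a Hecke correspondence mod $p$ avoids the ordinary locus. In \cite{Lee20} this comes from the dimension theory of Newton strata and affine Deligne--Lusztig varieties. Proposition \ref{prop:dense} replaces that theory by a count of roots and the parallelogram law. The only integral model we need is obtained by spreading out.

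In Section 3 we deduce Theorem \ref{thm:main}. The map $\widehat T/\cW_M\to\widehat T/\cW$ is \'etale over a sufficiently regular Satake parameter, even if the Hecke polynomial has repeated roots there, and so Frobenius acts semisimply. This argument does not require $\upsilon$ to decompose. We may therefore pass to a Hodge type cover in characteristic zero, although the $\mu_v$ need not lift to it. Finally, hypothesis (1) excludes residual representations, so correspondences never have to be extended to the boundary.

\section{Eichler--Shimura Relations}

In this section we prove Theorem \ref{thm:ES}. Thus $(G,X)$ is of Hodge type, and we write $\cL=\cL_\xi$.

\subsection{Integral model}
Embed $(G,X)$ in a Siegel datum. For small $K$, the variety $\Sh_K(G,X)_E$ is a closed subvariety of a fine Siegel moduli space \cite[1.15]{Del71}. It therefore carries an abelian scheme $A$, say of relative dimension $e$. Let $\Lambda$ be a lattice in the dual of the symplectic representation, and let $s$ be a finite family of tensors on $\Lambda$ with stabilizer $G$. These have \'etale realizations $s_\ell,s_p$ and a horizontal de Rham realization $s_{\dR}$ on the relative $H^1$ of $A$, all defined over $E$ \cite[\S2.2]{Kis10}.

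Spread these objects out over an open subset of $\mathrm{Spec}\,O_E$. For almost all $\fp$ we obtain the following over $O_{E_\fp}=\Z_p$, where $p\ne\ell$ and we now write $\Lambda$ for $\Lambda\otimes\Z_p$.
\begin{itemize}
\item[(I1)] The stabilizer of $s$ in $\GL(\Lambda)$ is a reductive model of $G$ with split maximal torus $T$, and $K=K^pK_p$ with $K_p=G(\Z_p)$. The weight decomposition for $\upsilon$ is $\Lambda=\Lambda^0\oplus\Lambda^1$, with both summands of rank $e$.
\item[(I2)] The Shimura variety extends to a smooth closed subscheme $\sS$ of the Siegel moduli scheme, whose level and polarization degree are prime to $p$. Both $s_\ell$ and $\cL$ extend to $\sS$. The higher direct images of $\cL$ and $\cL^\vee$ on $\mathrm{Spec}\,\Z_p$, with or without proper support, are lisse and commute with base change \cite[Th.\ finitude]{SGA45}.
\item[(I3)] The tensors $s_{\dR}$ extend to $\sS$. \'Etale locally, $(H^1_{\dR}(A/\sS),s_{\dR},\mathrm{Fil}^1)$ is isomorphic to $(\Lambda,s,\Lambda^1)\otimes\mathcal O_{\sS}$.
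\end{itemize}

Put $k=\bar{\mathbb F}_p$, $W=W(k)$ and $\bar S=\sS_k$. Being horizontal, $s_{\dR}$ defines tensors on the Dieudonn\'e crystal of $A$ over $\bar S$. For $x\in\bar S(k)$, let $s_x$ be their value on $D_x=H^1_{\mathrm{cris}}(A_x/W)$. We use the theorem of Blasius and Wintenberger on Hodge cycles (\cite{Bla94}, \cite[\S5.6]{Moo98}), combined with the Berthelot--Ogus isomorphism, in the following standard form; see \cite[\S1.3]{Kis17}.
\begin{itemize}
\item[(C)] If $\tilde x\in\sS(\bar\Z_p)$ lifts $x$, then the de Rham and crystalline comparison isomorphisms for $A_{\tilde x}$ take $s_p$ to $s_{\dR}$ and to $s_x$ respectively.
\end{itemize}
In particular $s_x$ is fixed by the Frobenius $\varphi$. On a smooth $k$-variety, an equality between morphisms of locally free crystals can be tested at $k$-points, because a function on a smooth formal lift vanishes if it vanishes at all $W$-points. So the tensors on the crystal are themselves fixed by $\varphi$.

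\subsection{Quasi-isogenies and Hecke correspondences}\label{ss:isog}
A \emph{$p$-isogeny} $f:x\to y$ between points of $\sS$ is an invertible element of $\Hom(A_x,A_y)[1/p]$ which respects $s_\ell$, the Siegel level structures, and the polarizations up to a power of $p$. Those for which $p^nf$ and $p^nf^{-1}$ are isogenies form a scheme $\Isog_n$ (compare \cite[VII]{FC90}). Its source and target maps $c_0,c_1:\Isog_n\to\sS$ are proper, since over a valuation ring one can take the closure of a kernel. The map $(c_0,c_1)$ is unramified, by rigidity of homomorphisms. As $f$ respects $s_\ell$, it induces an isomorphism $f^*:c_1^*\cL\to c_0^*\cL$, compatible with composition. We always take $n$ large enough and omit it.

A $p$-isogeny over $k$ is determined by $x$ and the lattice $f^*D_y\subset D_x[1/p]$, because $\sS$ is embedded in a fine moduli space. An ordinary abelian variety over $k$ has only finitely many subgroup schemes of given order, so $c_0$ and $c_1$ have finite fibers over ordinary points.

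Let $\tilde x\in\sS(\bar\Q_p)$, and choose an isomorphism $\eta:(\Lambda,s)\to(H^1(A_{\tilde x},\Z_p),s_p)$. Each $g\in G(\Q_p)/K_p$ gives a $p$-isogeny $f_g:\tilde x\to\tilde y$ with $f_g^*H^1(A_{\tilde y},\Z_p)=\eta(g\Lambda)$. The Hecke correspondence of $K_pgK_p$ is the closed subscheme of $\Isog_{\Q_p}$, finite \'etale over the source, whose fiber at $\tilde x$ is $\{f_{g'}:g'\in K_pgK_p/K_p\}$. Let $\sC_g$ be its closure in $\Isog$. It is flat over $\Z_p$, of pure relative dimension $d$.

Call $f\in\Isog(k)$ \emph{admissible} if $f^*s_y=s_x$, and call a closed subset of $\Isog_k$ admissible if all its $k$-points are. Composites of admissible $p$-isogenies are admissible. The relative Frobenius $\mathrm{Fr}:A_x\to A_x^{(p)}$ is admissible, since all our structures are defined over $\mathbb F_p$ and $\varphi(s_x)=s_x$. The special fiber $\sC_{g,k}$ is admissible by (C), since each of its $k$-points lifts to $\bar\Z_p$.

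\subsection{Density of the ordinary locus}

\begin{proposition}\label{prop:dense}
An irreducible admissible set $Z$ has dimension at most $d$. If $\dim Z=d$, then its generic point is ordinary.
\end{proposition}

\begin{proof}
Let $\kappa$ be a separable closure of the function field of $Z$. Let $O$ be a Cohen ring of $\kappa$ over $W$, with a Frobenius lift $\sigma$. Evaluating the Dieudonn\'e crystals of the source and target on $O$ gives modules $D_0$ and $D_1$. Each has tensors, a connection and a Frobenius. The map $f^*:D_1[1/p]\to D_0[1/p]$ respects all three; for the tensors, this is tested at the $k$-points of the smooth locus of $Z$.

\emph{Step 1: a normal form.} By (I3), we may identify each $D_j$ with $\Lambda\otimes O$ so that the tensors are $s$ and the Hodge filtration of $D_j/p$ is $\Lambda^1\otimes\kappa$. These identifications can be modified by a standard Iwahori subgroup $I\subset G(O)$ stabilizing $\Lambda^1\otimes\kappa$. By the Bruhat decomposition of $I\backslash G(O[1/p])/I$, we may assume that $f^*=\lambda(p)w$ with $\lambda\in X_*(T)$ and $w\in N_G(T)(\Z_p)$. Absorb $w$ into the trivialization of $D_1$. Then $f^*=\lambda(p)$, and the Hodge filtration of $D_j/p$ is the weight one space of a cocharacter $\nu_j$, where $\nu_0=\upsilon$ and $\nu_1=w\upsilon$.

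Write the Frobenius of $D_j$ as $b_j\sigma$, with $b_j\in G(O[1/p])$. It kills the Hodge filtration mod $p$, and $\det b_j$ has valuation $e$. Hence $b_j=k_j\nu_j(p)$ with $k_j\in G(O)$. Since $T$ is split, $\sigma$ fixes $\lambda(p)$, and compatibility with Frobenius reads
\begin{equation}\label{eq:frob}
\lambda(p)\,b_1=b_0\,\lambda(p).
\end{equation}
Thus $k_0^{-1}\lambda(p)k_1=(\lambda+\nu_0-\nu_1)(p)$, and the Cartan decomposition gives
\begin{equation}\label{eq:weyl}
\lambda+\nu_0-\nu_1\in\cW\lambda.
\end{equation}

\emph{Step 2: counting differentials.} The tensors are horizontal, so the connection matrix $\omega_j$ of $D_j$ is a $1$-form with values in $\mathrm{Lie}\,G$. Since $f^*$ is horizontal, its root components satisfy
\begin{equation}\label{eq:conn}
\omega_{0,\alpha}=p^{\langle\alpha,\lambda\rangle}\omega_{1,\alpha}.
\end{equation}
The entries of the Kodaira--Spencer map of $D_j/p$ are linear combinations of the reductions $\bar\omega_{j,\alpha}$ with $\langle\alpha,\nu_j\rangle=-1$. On the Siegel space, the Kodaira--Spencer entries span the cotangent bundle. As $Z$ is unramified over the product of two Siegel spaces, these forms $\bar\omega_{j,\alpha}$, for $j=0,1$, span $\Omega^1_{\kappa/k}$.

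Choose positive roots so that $\lambda+\varepsilon(\nu_0-\nu_1)$ is dominant for all small $\varepsilon\ge0$, and let $\rho$ be their half-sum. Suppose $\alpha>0$ and $\langle\alpha,\nu_0\rangle=-1$. If $\langle\alpha,\lambda\rangle>0$, then $\bar\omega_{0,\alpha}=0$ by \eqref{eq:conn}. If $\langle\alpha,\lambda\rangle=0$, then $\bar\omega_{0,\alpha}=\bar\omega_{1,\alpha}$, and $\langle\alpha,\nu_1\rangle\le\langle\alpha,\nu_0\rangle$ forces $\langle\alpha,\nu_1\rangle=-1$ because $\nu_1$ is minuscule. The same argument applies to $\alpha<0$ with the indices exchanged. Hence $\Omega^1_{\kappa/k}$ is already spanned by
\[
\bar\omega_{0,\alpha}\quad(\alpha<0,\ \langle\alpha,\nu_0\rangle=-1)
\qquad\text{and}\qquad
\bar\omega_{1,\alpha}\quad(\alpha>0,\ \langle\alpha,\nu_1\rangle=-1).
\]
Exactly $d$ positive roots pair nontrivially with $\nu_j$, each with value $\pm1$. The two lists therefore have $d/2+\langle\rho,\nu_0\rangle$ and $d/2-\langle\rho,\nu_1\rangle$ members, and so
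\[
\dim Z\le d-\langle\rho,\nu_1-\nu_0\rangle .
\]
As $\lambda$ is dominant, \eqref{eq:weyl} shows that $\nu_1-\nu_0$ is a sum of positive coroots. Thus $\dim Z\le d$, and equality forces $\nu_1=\nu_0=\upsilon$.

\emph{Step 3: slopes.} Assume $\dim Z=d$. Extend scalars to $W(\bar\kappa)$, and regard $D_1$ as a lattice in $D_0[1/p]$. For $n\in\Z$, let $q_n$ be the sum of the squares of the valuations of the elementary divisors of $\varphi^nD_1$ relative to $D_0$. Write $\|\lambda\|^2$ for the sum of the squares of the weights of $\lambda$ on $\Lambda$. By \eqref{eq:frob},
\[
\lambda(p)b_1=k_0\cdot(\lambda+\upsilon)(p),\qquad b_0^{-1}\lambda(p)=(\lambda-\upsilon)(p)\cdot k_1^{-1}.
\]
So $q_0=\|\lambda\|^2$ and $q_{\pm1}=\|\lambda\pm\upsilon\|^2$, and the parallelogram law gives
\[
q_1-2q_0+q_{-1}=2\|\upsilon\|^2=2e .
\]
For $n\ge0$, the image of $Z$ under the proper injective map $f\mapsto\mathrm{Fr}^n\circ f$ is again admissible of dimension $d$, and its two lattices are $D_0$ and $\varphi^nD_1$. Applying the last identity to it gives $q_{n+1}-2q_n+q_{n-1}=2e$. Hence $q_n=en^2+O(n)$.

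On the other hand, the Dieudonn\'e--Manin classification gives $q_n=n^2\sum a_j^2+O(n)$, where $a_1,\dots,a_{2e}\in[0,1]$ are the slopes. Therefore $\sum a_j^2=e=\sum a_j$, and every slope is $0$ or $1$.
\end{proof}

In particular, $c_0$ and $c_1$ are generically finite on $Z$ when $\dim Z=d$. Taking for $Z$ the components of the identity section shows that the ordinary locus is dense in $\bar S$.

\subsection{Liftings of ordinary points}
Let $P=MN$ be the parabolic subgroup of $G$ stabilizing $\Lambda^0$. A \emph{frame} of an ordinary point $x\in\bar S(k)$ is an isomorphism
\[
\epsilon:(\Lambda\otimes W,\,s,\,\upsilon(p)\sigma)\xrightarrow{\ \sim\ }(D_x,s_x,\varphi).
\]
If $f:x\to y$ is admissible, the matrix of $f^*$ in frames of $x$ and $y$ fixes $s$ and commutes with $\upsilon(p)\sigma$, so it lies in $M(\Q_p)$. Its class $[f]\in M(\Q_p)/M(\Z_p)$ depends only on the frame of $x$. Its double coset depends on no choices, and we call it the \emph{type} of $f$.

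\begin{lemma}\label{lem:lift}
Let $\tilde x\in\sS(\bar\Z_p)$ lift an ordinary point $x$. One can choose $\eta$ as in \S\ref{ss:isog} and a frame of $x$ so that, for all $m\in M(\Q_p)$ and $u\in N(\Q_p)$, the reduction of $f_{mu}$ has class $m$. Consequently $f\mapsto[f]$ is a bijection from the admissible $p$-isogenies with source $x$ to $M(\Q_p)/M(\Z_p)$.
\end{lemma}

\begin{proof}
Let $Y\subset H^1(A_{\tilde x,\bar\Q_p},\Z_p)$ be the direct summand coming from the \'etale quotient of $A_{\tilde x}[p^\infty]$. It spans the weight zero part of the Hodge--Tate decomposition. By (C) and (I3), the subspace $\eta^{-1}(Y)\otimes\CC_p$ is a $G(\CC_p)$-translate of $\Lambda^0\otimes\CC_p$. It thus defines a $\Q_p$-point of $G/P$. Since $K_p$ is transitive on such points, we can choose $\eta$ with $\eta(\Lambda^0)=Y$.

Fix a generator of $\Z_p(1)$. Then $\eta$ trivializes the \'etale and multiplicative parts of $A_{\tilde x}[p^\infty]$. As $A_x[p^\infty]$ is canonically the product of its two parts, we obtain an isomorphism $\epsilon:(\Lambda\otimes W,\upsilon(p)\sigma)\to(D_x,\varphi)$.

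We check that $\epsilon$ is a frame. By functoriality, the crystalline comparison isomorphism, written in the bases $\eta$ and $\epsilon$, is the identity on $\Lambda^0$ and a scalar on $\Lambda/\Lambda^0$. So it changes $s$ only by terms of negative $\upsilon$-weight. By (C) it takes $s$ to $\epsilon^{-1}s_x$, which has weight zero because it is fixed by $\upsilon(p)\sigma$. Hence $\epsilon^{-1}s_x=s$.

For $g=mu$, apply the same construction to the target of $f_g$, with the trivialization $(f_g^*)^{-1}\eta g$. Since $g$ acts on $\Lambda^0[1/p]$ and $(\Lambda/\Lambda^0)[1/p]$ through $m$, the reduction of $f_g$ has matrix $m$ in the two frames. This proves the first claim and the surjectivity. Injectivity holds because $[f]$ determines the lattice $f^*D_y$.
\end{proof}

\begin{lemma}\label{lem:type}
All ordinary $k$-points of an irreducible admissible set have the same type.
\end{lemma}

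\begin{proof}
Take an affine open subset of the ordinary locus of this set, and let $R$ be the integral closure of its coordinate ring in an algebraic closure of the function field. The domain $R$ is perfect and has no nontrivial finite \'etale covers. So both $p$-divisible groups become isomorphic to $(\Q_p/\Z_p\times\mu_{p^\infty})^e$ over $R$. In the resulting bases, each coordinate $a\in W(R)[1/p]$ of $f^*$ or of the crystalline tensors satisfies $a=p^j\sigma(a)$ for some $j$, and hence lies in $\Q_p$. Thus the isomorphism class of $(D_x,D_y,f^*)$, with its tensors and Frobenii, is constant.
\end{proof}

\subsection{Composition of correspondences}
Let $\mathcal Z$ be the $\Ql$-vector space of cycles spanned by the irreducible admissible sets of dimension $d$. An admissible set $C$ has dimension at most $d$, and $\bar S$ is smooth of dimension $d$. Hence $\Hom_C(\Ql,c_0^!\Ql)=H^{\mathrm{BM}}_{2d}(C)(-d)$ is exactly the space of $d$-cycles on $C$. Tensoring with $f^*$ turns $z\in\mathcal Z$ into a cohomological correspondence $c_1^*\cL\to c_0^!\cL$ \cite[III]{SGA5}. The induced endomorphism $\theta(z)$ of $H^i_c(\bar S,\cL)$ is characterized under Poincar\'e duality by
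\begin{equation}\label{eq:pair}
\langle\theta(z)a,b\rangle=\int_z f^*c_1^*a\cup c_0^*b,\qquad b\in H^{2d-i}(\bar S,\cL^\vee(d)).
\end{equation}
Given $z,z'\in\mathcal Z$, compose their classes and push forward along the proper map $(f,f')\mapsto f'\circ f$. The result lives on an admissible set, so it is again a cycle $z\cdot z'\in\mathcal Z$, and $\theta(z\cdot z')=\theta(z)\theta(z')$.

We can compute with these cycles at a general point. By Proposition \ref{prop:dense}, each component of $z$ is finite flat over a dense open subset of $\bar S$ via $c_0$, and its class there is the trace map. So for general $x\in\bar S(k)$, the fiber $z(x)$ is a finite linear combination of admissible $p$-isogenies with source $x$, and these fibers determine $z$. Since $c_1$ is also generically finite, the targets of these $p$-isogenies lie in any prescribed dense open subset when $x$ is general. Transitivity of the trace then gives, for general $x$,
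\begin{equation}\label{eq:comp}
(z\cdot z')(x)=\sum_{f\in z(x)}\ \sum_{f'\in z'(c_1(f))}f'\circ f,
\end{equation}
where both sums are taken with multiplicities.

\subsection{Proof of Eichler--Shimura relations}

\begin{proof}[Proof of Theorem \ref{thm:ES}]
Let $\mathcal H_M$ be the spherical Hecke algebra of $M(\Q_p)$. If $h\in\mathcal H_M$ is the characteristic function of the double coset of $m$, put
\[
z_h=\sum_Z\frac{[Z]}{\deg_{\mathrm{insep}}(c_0|_Z)},
\]
where $Z$ runs over the components of $\sC_{m,k}$ of type $m$. This makes sense by Proposition \ref{prop:dense} and Lemma \ref{lem:type}. Extend the definition linearly in $h$. By Lemma \ref{lem:lift}, every admissible $p$-isogeny of type $m$ lies on $\sC_{m,k}$. Hence, for general $x$,
\[
z_h(x)=\sum_f h([f])\,f,
\]
the sum being over the admissible $f$ with source $x$. These are indexed by $M(\Q_p)/M(\Z_p)$, and matrices multiply under composition. So \eqref{eq:comp} gives $z_h\cdot z_{h'}=z_{h*h'}$, and $h\mapsto\theta(z_h)$ is an action of $\mathcal H_M$ on $H^i_c(\bar S,\cL)$. By (I2), this space is the cohomology of the generic fiber.

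The relative Frobenius has matrix $\upsilon(p)$ in the frames $\epsilon$ and $\sigma^*\epsilon$. As $\upsilon(p)$ is central in $M$, the cycle attached to $1_{\upsilon(p)M(\Z_p)}$ is the Frobenius section. It acts as $\Frob_\fp$.

Now let $g\in G(\Q_p)$. The map $c_0:\sC_g\to\sS$ is finite near the generic points of the special fiber. It is also flat there, because the local rings at these points are discrete valuation rings with uniformizer $p$. So for general $x$ with a lift $\tilde x$, the fiber of the cycle $[\sC_{g,k}]$ at $x$ is the reduction of $\sum_{g'\in K_pgK_p/K_p}f_{g'}$. Lemma \ref{lem:lift} and the Iwasawa decomposition now give
\[
[\sC_{g,k}]=z_h,\qquad h(m)=\int_{N(\Q_p)}1_{K_pgK_p}(mu)\,du .
\]
Moreover, $\theta([\sC_{g,k}])$ is the Hecke operator of $K_pgK_p$. Indeed, the classes $a,b$ in \eqref{eq:pair} extend over $W$ by (I2), and the trace map of the flat family $\sC_g$ commutes with base change \cite[XVIII, 2.9]{SGA4}.

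Finally, identify $\mathcal H_M$ with $\Ql[\widehat T]^{\cW_M}$ by sending $h$ to the Satake transform of $\delta_P^{1/2}h$, where $\delta_P$ is the modulus character. By transitivity of the Satake transform, integration over $N$ becomes the inclusion of $\Ql[\widehat T]^{\cW}$. Since $\delta_P(\upsilon(p))=p^d$, the function $1_{\upsilon(p)M(\Z_p)}$ becomes $p^{d/2}\upsilon$.
\end{proof}

\begin{corollary}\label{cor:ss}
In Theorem \ref{thm:ES}, let $Q$ be a quotient of $H^i_c$, compatible with Frobenius and the Hecke algebra at $p$, on which the latter acts through a $\cW$-orbit in $\widehat T$. Suppose that the stabilizer of every point $t$ of this orbit lies in $\cW_M$. Then $\Frob_\fp$ is semisimple on $Q$, with eigenvalues among the numbers $p^{d/2}\upsilon(t)$.
\end{corollary}

\begin{proof}
Let $\mathfrak m\subset\Ql[\widehat T]^{\cW}$ be the maximal ideal of the orbit. Then $Q$ is a quotient of $H^i_c/\mathfrak mH^i_c$, which is a module over the finite algebra $B=\Ql[\widehat T]^{\cW_M}/(\mathfrak m)$. At the images of $t$, the completed local rings of $\widehat T/\cW_M$ and $\widehat T/\cW$ agree, since both are the invariants of $\widehat{\mathcal O}_{\widehat T,t}$ under the stabilizer of $t$. So $B$ is a product of copies of $\Ql$, and its element $p^{d/2}\upsilon$ acts semisimply on every $B$-module.
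\end{proof}

\section{Semisimplicity Criterion}

\subsection{An abstract semisimplicity criterion}
The following is a variant of the criteria of \cite{Nek18} and \cite[Theorem 1.7]{FN19}, and the idea of using the zero weight comes from those papers. It involves only ratios of eigenvalues, so it is insensitive to twists.

\begin{proposition}\label{prop:crit}
Let $\cG$ be a connected linear algebraic group over $\Ql$, with a representation $V$ and irreducible representations $V_1,\dots,V_r$. Suppose that for a Zariski dense set of $\gamma\in\cG$,
\begin{itemize}
\item[(a)] $\gamma$ acts semisimply on $V$;
\item[(b)] every eigenvalue of $\gamma$ on $\End(V)$ is an eigenvalue of $\gamma$ on $\End(\bigotimes_jV_j)$.
\end{itemize}
Then $V$ is semisimple.
\end{proposition}

\begin{proof}
We may assume that $\cG$ acts faithfully on $V\oplus\bigoplus_jV_j$. Take a Levi decomposition $\cG=L\ltimes U$. The unipotent radical $U$ acts trivially on each $V_j$, so $\mathrm{Lie}\,U\subset\End(V)$. It suffices to show that $U=1$.

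Condition (b) says that the characteristic polynomial of $\gamma$ on $\End(\bigotimes V_j)$, evaluated at $\gamma$, is nilpotent on $\End(V)$. This is a closed condition, so it holds on all of $\cG$. The center of $L$ is diagonalizable, and acts on each $V_j$ by scalars. By (b) it acts trivially on $\End(V)$. Thus $\mathrm{Lie}\,U$ is a representation of the adjoint group of $L$.

Every nonzero representation of an adjoint group has zero as a weight. So if $U\ne1$, the centralizer of a maximal torus $S\subset L$ is $S\times U^S$ with $U^S\neq1$. The conjugates of this Cartan subgroup are dense in $\cG$. Hence the conjugates of $S\times(U^S\setminus\{1\})$ contain a nonempty open subset of $\cG$. None of these elements is semisimple on $V$, which contradicts (a).
\end{proof}

\subsection{Reduction to Hodge type}
We recall two facts about automorphic forms, for a datum $(G_1,X_1)$ of Hodge type and an irreducible representation $\xi_1$.
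\begin{itemize}
\item[(A1)] There is a Hecke equivariant decomposition \cite{Loo88,SS90,BC83}
\[
IH^i_{K_1}(G_1,\xi_1)=\bigoplus_\Pi H^i(\mathfrak g_1,K_\infty;\Pi_\infty\otimes\xi_1)\otimes(\Pi^\infty)^{K_1}.
\]
Here $K_\infty$ is the stabilizer of a point of $X_1$, and $\Pi$ runs with multiplicity over the discrete spectrum, with the character of the connected real split center dictated by $\xi_1$. Only those $\Pi$ with the infinitesimal character of $\xi_1^\vee$ contribute. The cuspidal terms lie in the image of $H^i_c$ \cite[\S5]{Bor81}.
\item[(A2)] A noncuspidal $\Pi$ in the discrete spectrum is a subquotient of the normalized induction of a cuspidal representation $\tau$ of a proper rational Levi subgroup $L$, where the central character of $\tau$ is not unitary on the split center of $L\cap G_1^{\der}$. This is Langlands' square integrability criterion \cite[I.4.11]{MW95}, applied to a nonzero cuspidal constant term of $\Pi$.
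\end{itemize}

Write $t_\fp(\pi)\in\widehat T/\cW$ for the Satake parameter of $\pi$ at $\fp$. Let $\widetilde G$ be the simply connected cover of $G^{\der}$. Its dual group is the adjoint group $\widehat G_{\ad}$, whose maximal torus $\widehat T_{\ad}$ has the coroot lattice of $G$ as its character group. The next lemma is an application of Deligne's connected Shimura varieties \cite[\S2]{Del79}.

\begin{lemma}\label{lem:hodge}
Let $(G,X)$ be of abelian type and $\xi$ irreducible. There are a Hodge type datum $(G_1,X_1)$ with the same adjoint datum, and an irreducible $\xi_1$, with the following property. After enlarging $E$, a character twist of $V^i(\pi^\infty)$ embeds in a finite direct sum of multiplicity spaces $V^i(\pi_1^\infty)$ for $(G_1,\xi_1)$, where each $t_\fp(\pi_1)$ has the same image as $t_\fp(\pi)$ in $\widehat T_{\ad}/\cW$ for almost all $\fp$.
\end{lemma}

\begin{proof}
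By definition of abelian type, there are a Hodge type datum and a central isogeny $G_1^{\der}\to G^{\der}$ identifying the adjoint data. Conjugating by $G^{\ad}(\Q)$, we may assume that $X$ and $X_1$ share a component $X^+$. The pullback of $\xi$ to $G_1^{\der}$ is irreducible. Extend it to a representation $\xi_1$ of $G_1$.

Let $S$ be the component of $\Sh_K(G,X)_{\bar\Q}$ containing the image of $X^+\times\{1\}$, and write $IH^i(S)$ for its contribution to $IH^i_K(G,\xi)$. Finite coverings of such components extend to finite maps of Baily--Borel compactifications, so pullback along them is injective on $IH^i$. Also $G(\A_f)$ permutes the components transitively, and $V^i(\pi^\infty)$ is finite-dimensional. Therefore, for small $K$, restriction gives an injection
\begin{equation}\label{eq:inj}
V^i(\pi^\infty)\hookrightarrow\Hom\bigl((\pi^\infty)^K,IH^i(S)\bigr).
\end{equation}

For small $K_1$, the corresponding component for $G_1$ is $S_1=\Delta\backslash X^+$ with $\Delta\subset G_1^{\der}(\Q)$, and there is a finite \'etale map $q:S_1\to S$. It is defined over $\bar\Q$, since both sides are finite \'etale over a component of an adjoint Shimura variety. Enlarge $E$ so that $q$ and all components at these levels are defined over $E$. The local systems $q^*\cL_\xi$ and $\cL_{\xi_1}$ are geometrically isomorphic, and they are geometrically irreducible by the Borel density theorem. Hence $q^*\cL_\xi\simeq\cL_{\xi_1}\otimes\psi$ for a character $\psi$ of $\Gamma_E$. Restriction to $S$, pullback by $q$ and extension by zero give a Galois equivariant map
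\[
\iota:IH^i_K(G,\xi)\to IH^i_{K_1}(G_1,\xi_1)\otimes\psi .
\]

By strong approximation, $\widetilde G(\A_f)$ preserves each component of the two towers. Its action commutes with the maps $q$, since both connected towers, with their local systems, are quotients of the one defined by $\widetilde G(\Q)\backslash X^+\times\widetilde G(\A_f)$. For almost all $\fp$ and any $g\in\widetilde G(\Q_p)$, coset representatives for $\widetilde G(\Z_p)g\widetilde G(\Z_p)$ also serve for the double cosets of $g$ in $G(\Q_p)$ and $G_1(\Q_p)$. So $\iota$ commutes with the spherical Hecke algebra $\Ql[\widehat T_{\ad}]^{\cW}$ of $\widetilde G(\Q_p)$. Now compose \eqref{eq:inj} with pullback to $S_1$, and decompose the target by (A1). Only those $\pi_1^\infty$ which have the same eigenvalues as $\pi$ for these algebras can occur.
\end{proof}

\subsection{Proof of Main Theorem}
We now prove Theorem \ref{thm:main}. The Hodge--Tate grading of $\rho_v$ comes from a cocharacter of the Zariski closure of its image \cite{Sen73}. So hypothesis (2) implies the following, which is all that we use:
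\begin{itemize}
\item[($2'$)] a maximal torus of the Zariski closure of the image of $\rho_v$ acts on $V_v$ without multiplicities.
\end{itemize}

Each embedding $v:F\to E$ gives a homomorphism $\Gamma_E\to\Gamma_F$ with open image. Composing these with $\phi_\pi$ gives $\phi:\Gamma_E\to\widehat G=\prod_v\widehat H$, and the semisimple part of $\phi(\Frob_\fp)$ is $t_\fp(\pi)$ for almost all $\fp$. Other normalizations of $\phi_\pi$ differ by a central twist or by the Chevalley involution, and neither affects the argument. Write $\upsilon=\sum_v\upsilon_v$. Then $V_v$ has weights $\cW\upsilon_v$, and $\bigotimes_vV_v$ is the irreducible representation of $\widehat G$ with weights $\cW\upsilon$.

We may assume that $\xi$ is irreducible. It then suffices to prove that $V=V^i(\pi_1^\infty)$ is semisimple for each $\pi_1^\infty$ in Lemma \ref{lem:hodge}. Choose $T_1$ and $\upsilon_1$ for $G_1$ with the same adjoint images as $T$ and $\upsilon$, and choose a small $K_1$ with $(\pi_1^\infty)^{K_1}\ne0$. We first exclude residual representations by their exponents, in the spirit of \cite{Wal84}.

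\begin{lemma}\label{lem:cusp}
As a Galois and Hecke module, $V\otimes(\pi_1^\infty)^{K_1}$ is a quotient of $H^i_c(\Sh_{K_1}(G_1,X_1)_{\bar\Q},\cL_{\xi_1})$.
\end{lemma}

\begin{proof}
By (A1), it suffices to show that every contributing $\Pi$ with $\Pi^\infty\simeq\pi_1^\infty$ is cuspidal. Suppose not, and take $L$ and $\tau$ as in (A2). Choose a cocharacter $\beta$ of the split center of $L$, lying in the coroot lattice, along which the central character of $\tau$ is not unitary. The resulting Hecke character of $\Q$ is a finite order character times $|\cdot|^a$. Here $a$ is rational, because $\Pi$ has the infinitesimal character of $\xi_1^\vee$. Replacing $\beta$ by a multiple, we may assume that the character is $|\cdot|^a$ with $0\neq a\in\Z$.

Let $R$ be the irreducible representation of $\widehat G_{\ad}$ with extreme weight $\beta$. Then $p^{-a}$ is an eigenvalue of $R(\phi(\Frob_\fp))$ for almost all $\fp$. The simple factors of $G^{\ad}_{\mathbb R}$ in which $\mu$ is trivial are compact, so the real cocharacter $\beta$ is trivial in them too. Hence an element of $\widehat G$ which acts by scalars on every $V_v$ acts trivially on $R$.

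Let $\chi$ be the cyclotomic character, and let $\cG'\subset\widehat G\times\mathbb G_m$ be the Zariski closure of the image of $(\phi,\chi^a)$. Enlarge $E$ so that $\cG'$ is connected. By Chebotarev's theorem, $c$ is an eigenvalue of $R(g)$ for every $(g,c)\in\cG'$. By (1), each $V_v$ is an irreducible representation of $\cG'$, so the solvable radical of $\cG'$ acts on it by scalars. Thus the character $(g,c)\mapsto c$ is trivial on the radical, and hence on $\cG'$. This is impossible, since $\chi^a$ has infinite order.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\cG$ be the Zariski closure of the image of $\Gamma_E$ in $\GL(V)\times\widehat G$, and enlarge $E$ so that $\cG$ is connected. By (1), each $V_v$ is an irreducible representation of $\cG$. Put $n=|\cW|$. By ($2'$), the elements $\gamma\in\cG$ such that $\gamma^n$ has distinct eigenvalues on each $V_v$ form a nonempty open subset. Among the $\Frob_\fp$ for almost all $\fp$, those lying in this subset are therefore Zariski dense. We check that they satisfy (a) and (b) of Proposition \ref{prop:crit}.

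Let $t_1\in\widehat T_1$ be any representative of $t_\fp(\pi_1)$, and let $t\in\widehat T$ be a representative of $t_\fp(\pi)$ with the same image in $\widehat T_{\ad}$. Suppose that $w\in\cW$ fixes $t_1$. Then $w(t)=zt$ with $z$ central, and $z^n=1$ because $w^n=1$. So $w$ fixes $t^n$, and the weights $\upsilon_v$ and $w\upsilon_v$ of $V_v$ take the same value at $t^n$. By our choice of $\fp$, this forces $w\upsilon_v=\upsilon_v$ for all $v$. That is, $w\in\cW_M$.

By Lemma \ref{lem:cusp} and Corollary \ref{cor:ss}, $\Frob_\fp$ is semisimple on $V$, which is (a). By the same corollary, its eigenvalues on $\End(V)$ have the form $(w\upsilon_1-w'\upsilon_1)(t_1)$ with $w,w'\in\cW$. The difference $w\upsilon_1-w'\upsilon_1$ lies in the coroot lattice, where it equals $w\upsilon-w'\upsilon$. So such an eigenvalue equals $(w\upsilon-w'\upsilon)(t)$, which is an eigenvalue of $\Frob_\fp$ on $\End(\bigotimes_vV_v)$. This is (b), and Proposition \ref{prop:crit} shows that $V$ is semisimple.
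\end{proof}

\begin{remark}\label{rem:regular}
In place of (2), it is enough that a Hodge--Tate cocharacter of $\phi_\pi$ be regular in $\widehat H$. In that case, the $\gamma\in\cG$ whose $n$-th power is regular semisimple in $\widehat G$ form a nonempty open subset, and we use this subset instead. Lift the image of $t$ to the simply connected cover of $\widehat G_{\ad}$. As above, $w$ fixes the $n$-th power of the lift. This power is regular, so its centralizer is a maximal torus by Steinberg's connectedness theorem, and $w=1$. The rest of the proof is unchanged.
\end{remark}

\section{Applications to some Shimura varieties}

\subsection{Proof of Theorem \ref{thm:app}}
The group $\widehat H^{\der}$ is connected, so it lies in the Zariski closure of the image of every open subgroup of $\Gamma_F$. Its representation $V_v$ is irreducible, which gives (1). As $\mu_v$ is minuscule, the weight spaces of $V_v$ for a maximal torus of $\widehat H^{\der}$ are one-dimensional, which gives ($2'$). These are the only hypotheses used in Section 3. \qed

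\subsection{Symplectic and orthogonal groups}
Let $H$ be one of the forms of $\mathrm{GSp}_{2g}$ or $\mathrm{GSO}_{2n}$ considered in \cite[Theorem 1.0.3]{Lee22}. That theorem concerns a cuspidal $\pi$ which is cohomological up to twist and has a twisted Steinberg component. It takes $\phi_\pi$ from the work of Kret and Shin \cite{KS23,KS24}, and assumes that $\phi_\pi$ has Zariski dense image. Theorem \ref{thm:app} then shows that $V^i(\pi^\infty)$ is semisimple in every degree. The remaining hypothesis (3) of that theorem, regularity at infinity in the spin or standard representation, can therefore be omitted.

\begin{thebibliography}{DHKZ26}

\bibitem[Bla94]{Bla94} D.~Blasius, \emph{A $p$-adic property of Hodge classes on abelian varieties}, in Motives, Proc. Sympos. Pure Math. 55, Part 2, 1994.

\bibitem[Bor81]{Bor81} A.~Borel, \emph{Stable real cohomology of arithmetic groups II}, in Manifolds and Lie groups, Progr. Math. 14, 1981.

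\bibitem[BC83]{BC83} A.~Borel and W.~Casselman, \emph{$L^2$-cohomology of locally symmetric manifolds of finite volume}, Duke Math. J. 50 (1983).

\bibitem[B\"ul02]{Bul02} O.~B\"ultel, \emph{The congruence relation in the non-PEL case}, J. Reine Angew. Math. 544 (2002).

\bibitem[CHZ26]{CHZ} A.~Caraiani, L.~Hamann and M.~Zhang, \emph{Intersection cohomology of Igusa stacks}, arXiv:2607.25889.

\bibitem[DHKZ26]{DHKZ} P.~Daniels, P.~van Hoften, D.~Kim and M.~Zhang, \emph{Igusa stacks and the cohomology of Shimura varieties II}, arXiv:2603.24921.

\bibitem[Del71]{Del71} P.~Deligne, \emph{Travaux de Shimura}, S\'eminaire Bourbaki, Exp. 389, 1971.

\bibitem[Del79]{Del79} P.~Deligne, \emph{Vari\'et\'es de Shimura: interpr\'etation modulaire, et techniques de construction de mod\`eles canoniques}, Proc. Sympos. Pure Math. 33, Part 2, 1979.

\bibitem[FC90]{FC90} G.~Faltings and C.-L.~Chai, \emph{Degeneration of abelian varieties}, Springer, 1990.

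\bibitem[FN19]{FN19} K.~Fayad and J.~Nekov\'a\v r, \emph{Semisimplicity of certain Galois representations occurring in \'etale cohomology of unitary Shimura varieties}, Amer. J. Math. 141 (2019).

\bibitem[Hon16]{Hong} S.~Hong, \emph{On the Hodge--Newton filtration for $p$-divisible groups of Hodge type}, arXiv:1606.06398.

\bibitem[JP26]{JP} Y.~Jiang and L.~Pan, \emph{Plectic Lie algebra action on Hilbert modular varieties}, arXiv:2609.34465.

\bibitem[Kis10]{Kis10} M.~Kisin, \emph{Integral models for Shimura varieties of abelian type}, J. Amer. Math. Soc. 23 (2010).

\bibitem[Kis17]{Kis17} M.~Kisin, \emph{Mod $p$ points on Shimura varieties of abelian type}, J. Amer. Math. Soc. 30 (2017).

\bibitem[KS23]{KS23} A.~Kret and S.~W.~Shin, \emph{Galois representations for general symplectic groups}, J. Eur. Math. Soc. 25 (2023).

\bibitem[KS24]{KS24} A.~Kret and S.~W.~Shin, \emph{Galois representations for even general special orthogonal groups}, J. Inst. Math. Jussieu 23 (2024).

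\bibitem[Lee20]{Lee20} S.~Y.~Lee, \emph{Eichler--Shimura relations for Shimura varieties of Hodge type}, arXiv:2006.11745.

\bibitem[Lee22]{Lee22} S.~Y.~Lee, \emph{Semisimplicity of \'etale cohomology of certain Shimura varieties}, arXiv:2206.07283.

\bibitem[Loo88]{Loo88} E.~Looijenga, \emph{$L^2$-cohomology of locally symmetric varieties}, Compositio Math. 67 (1988).

\bibitem[MW95]{MW95} C.~M{\oe}glin and J.-L.~Waldspurger, \emph{Spectral decomposition and Eisenstein series}, Cambridge Univ. Press, 1995.

\bibitem[Moo98]{Moo98} B.~Moonen, \emph{Models of Shimura varieties in mixed characteristics}, in Galois representations in arithmetic algebraic geometry, Cambridge Univ. Press, 1998.

\bibitem[Nek18]{Nek18} J.~Nekov\'a\v r, \emph{Eichler--Shimura relations and semisimplicity of \'etale cohomology of quaternionic Shimura varieties}, Ann. Sci. \'Ec. Norm. Sup\'er. 51 (2018).

\bibitem[SS90]{SS90} L.~Saper and M.~Stern, \emph{$L_2$-cohomology of arithmetic varieties}, Ann. of Math. 132 (1990).

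\bibitem[Sen73]{Sen73} S.~Sen, \emph{Lie algebras of Galois groups arising from Hodge--Tate modules}, Ann. of Math. 97 (1973).

\bibitem[SGA4]{SGA4} M.~Artin, A.~Grothendieck and J.-L.~Verdier, \emph{Th\'eorie des topos et cohomologie \'etale des sch\'emas}, Tome 3, Lecture Notes in Math. 305, 1973.

\bibitem[SGA4$\frac12$]{SGA45} P.~Deligne, \emph{Cohomologie \'etale}, Lecture Notes in Math. 569, 1977.

\bibitem[SGA5]{SGA5} A.~Grothendieck et al., \emph{Cohomologie $\ell$-adique et fonctions $L$}, Lecture Notes in Math. 589, 1977.

\bibitem[Wal84]{Wal84} N.~Wallach, \emph{On the constant term of a square integrable automorphic form}, in Operator algebras and group representations II, Pitman, 1984.

\bibitem[Wed00]{Wed00} T.~Wedhorn, \emph{Congruence relations on some Shimura varieties}, J. Reine Angew. Math. 524 (2000).

\end{thebibliography}

\end{document}
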